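\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{lem}[equation]{Lemma}
\newtheorem*{main*}{Theorem}
\newtheorem*{cor*}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\gK}{\mathsf{K}}
\newcommand{\gH}{\mathsf{H}}
\newcommand{\gT}{\mathsf{T}}
\newcommand{\gS}{\mathsf{S}}
\newcommand{\gL}{\mathsf{L}}
\newcommand{\gG}{\mathsf{G}}
\newcommand{\gF}{\mathsf{F}}
\newcommand{\gE}{\mathsf{E}}
\newcommand{\U}{\mathsf{U}}
\newcommand{\SU}{\mathsf{SU}}
\newcommand{\SO}{\mathsf{SO}}
\newcommand{\Sp}{\mathsf{Sp}}
\newcommand{\Spin}{\mathsf{Spin}}
\newcommand{\Lk}{\mathfrak{k}}
\newcommand{\Lh}{\mathfrak{h}}
\newcommand{\Lp}{\mathfrak{p}}
\newcommand{\Lq}{\mathfrak{q}}
\newcommand{\Lt}{\mathfrak{t}}
\newcommand{\Ln}{\mathfrak{n}}
\newcommand{\Lc}{\mathfrak{c}}
\newcommand{\Ll}{\mathfrak{l}}
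\newcommand{\Lg}{\mathfrak{g}}
\newcommand{\Lu}{\mathfrak{u}}
\newcommand{\su}{\mathfrak{su}}
\newcommand{\so}{\mathfrak{so}}
\newcommand{\symp}{\mathfrak{sp}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\im}{Im}
\renewcommand{\arraystretch}{1.2}

\begin{document}

\title[Homogeneous spaces with $\Ric_2>0$]{Homogeneous spaces with positive second intermediate Ricci curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

A Riemannian manifold of dimension at least $3$ has $\Ric_2>0$ if $\sec(x,y_1)+\sec(x,y_2)>0$ for all orthonormal vectors $x,y_1,y_2$. Of the conditions $\Ric_k>0$, which lead from positive sectional to positive Ricci curvature, this is the first after $\sec>0$. The homogeneous spaces with $\sec>0$ were determined in \cite{Be,Wa,AW,BB}, and Wilking and Ziller gave a short and complete proof in \cite{WZ}. For $\Ric_2>0$ the classification is an open problem, see \cite[\S1.1]{DDGR}. Four additional simply connected examples are known: $\Sph^2\times\Sph^3$ and $\Sph^3\times\Sph^3$, due to Wilking (see \cite{DGM}), and $\Sph^6\times\Sph^7$ and $\Sph^7\times\Sph^7$, due to DeVito, Dom\'inguez-V\'azquez, Gonz\'alez-\'Alvaro and Rodr\'iguez-V\'azquez \cite{DDGR}. These authors also note that, by \cite[p.~666]{Wi}, only rank one symmetric spaces occur in dimensions above $3600$.

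We solve the problem up to nine explicit spaces, and we find a fifth example. Call a transitive action of a connected group \emph{minimal} if no proper connected normal subgroup is transitive. Every transitive action restricts to a minimal one.

\begin{main*}
Let $M=\gK/\gH$ be simply connected and of dimension at least $3$, where $\gK$ is compact and connected and its action is minimal with finite kernel. If $M$ has a $\gK$-invariant metric with $\Ric_2>0$, then either it has one with positive sectional curvature, or $(\gK,\gH)$ is locally isomorphic to a pair in Table A or B. Conversely, each space in Table A has an invariant metric with $\Ric_2>0$.
\end{main*}

\begin{table}[!h]
\begin{center}
\begin{tabular}{|c|c|c|c|}
\hline $\gK$&$\gH$&$\gK/\gH$&Metric\\
\hline\hline $\gS^3\times\gS^3$&$\Delta\gS^1$&$\Sph^2\times\Sph^3$&\cite{DGM}\\
\hline $\gS^3\times\gS^3$&$\{e\}$&$\Sph^3\times\Sph^3$&\cite{DGM}\\
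\hline $\gG_2$&$\SU(2)$&$T^1\Sph^6$&Section \ref{sec:example}\\
\hline $\Spin(7)$&$\SU(3)$&$\Sph^6\times\Sph^7$&\cite{DDGR}\\
\hline $\Spin(8)$&$\gG_2$&$\Sph^7\times\Sph^7$&\cite{DDGR}\\
\hline
\end{tabular}

\smallskip
Table A: Invariant metrics with $\Ric_2>0$ exist.

\bigskip
\begin{tabular}{|c|c|c|}
\hline $\gK$&$\gH$&$\dim\gK/\gH$\\
\hline\hline $\Sp(2)$&$\Delta\U(1)$&$9$\\
\hline $\SU(3),\ \Sp(2),\ \gG_2$&$\{e\}$&$8,\ 10,\ 14$\\
\hline $\Spin(7)$&$\SU(2)$&$18$\\
\hline $\Sp(3)$&$\Delta\Sp(1),\ \Delta\U(1)$&$18,\ 20$\\
\hline $\gF_4$&$\gG_2,\ \SU(3)$&$38,\ 44$\\
\hline
\end{tabular}

\smallskip
Table B: The nine undecided spaces.
\end{center}
\end{table}

Here $\Delta$ indicates a diagonal embedding, and the subgroups $\SU(2)$ and $\SU(3)$ are generated by long roots. The new example is the unit tangent bundle of $\Sph^6$, on which homogeneous metrics with $\Ric_3>0$ were found in \cite{DGM}. We do not know whether any space in Table B has an invariant metric with $\Ric_2>0$, so to this extent the classification is incomplete. In all other dimensions it is complete.

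\begin{cor*}
Let $M^n$ be a simply connected homogeneous Riemannian manifold with $\Ric_2>0$. If $n\notin\{8,9,10,14,18,20,38,44\}$, then $M$ is diffeomorphic to a homogeneous space of positive sectional curvature or to a space in Table A. In particular, if $n>24$ and $n\ne38,44$, then $M$ is diffeomorphic to a rank one symmetric space.
\end{cor*}

The main obstruction comes from \cite{WZ}: an extremal eigenvector of the metric, together with any vector commuting with it, produces a plane of non-positive curvature. One such plane does not contradict $\Ric_2>0$. We therefore take the eigenvector to be extremal only within a weight space of the isotropy representation, where the isotropy torus turns one plane into a circle of planes. Fixed point sets and the Block Lemma are used as in \cite{WZ}. The bookkeeping with roots follows the tradition of \cite{Wa,BB}; see also \cite{XD,XZ}, where $\gG_2/\SU(2)$ appears as an exceptional case for Finsler metrics.

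Section \ref{sec:obs} shows that the corank $\rank\gK-\rank\gH$ is at most $2$. Corank $0$ is treated in Section \ref{sec:zero}, corank $1$ in Sections \ref{sec:product} and \ref{sec:simple}, and corank $2$ in Section \ref{sec:two}. The new metric is constructed in Section \ref{sec:example}.

\section{Obstructions to $\Ric_2>0$}\label{sec:obs}

Let $\gH\subset\gK$ be compact connected groups such that $\Lh$ contains no nonzero ideal of $\Lk$. Our arguments depend only on the Lie algebras, so we do not insist that $\gK/\gH$ be simply connected. Fix a biinvariant metric $Q$ with norm $|\cdot|$, and put $\Lp=\Lh^\perp$. Orthogonality always refers to $Q$. An invariant metric has the form $Q(G\,\cdot,\cdot)$ with $G\colon\Lp\to\Lp$ positive definite and $\Ad_\gH$-equivariant. We work with $P=G^{-1}$, and eigenvectors are those of $P$.

For $\xi,\eta\in\Lp$ put $x=P\xi$, $y=P\eta$ and
\[
a=[x,\eta],\qquad b=[\xi,y],\qquad c=[x,y].
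\]
Since $P$ commutes with $\Ad_\gH$, the vectors $a-b$, $[x,\xi]$ and $[y,\eta]$ lie in $\Lp$. By \cite{Pu}, see also \cite[\S1]{WZ}, the curvature $\kappa(\xi,\eta)=\langle R(x,y)y,x\rangle$ is given by
\begin{equation}\label{curv}
\begin{split}
\kappa(\xi,\eta)={}&\tfrac12Q(a+b,c)-\tfrac34Q(Gc_\Lp,c_\Lp)\\
&+\tfrac14Q(P(a-b),a-b)-Q(P[x,\xi],[y,\eta]).
\end{split}
\end{equation}
The function $\kappa$ is symmetric. If $\Ric_2>0$ and $\xi\ne0$, then
\begin{equation}\label{test}
\kappa(\xi,\cdot)\le0\text{ on a subspace }U\quad\Longrightarrow\quad\dim(U+\R\xi)\le2.
\end{equation}
The next lemma is the computation behind the eigenvector criterion of \cite{WZ}.

\begin{lem}\label{ev}
Suppose $P\xi=\mu\xi$ and $[\xi,\eta]=0$. Then $b=[\xi,P\eta]$ lies in $\Lp$. If it lies in the sum of the eigenspaces with eigenvalue at most $\mu$, then $\kappa(\xi,\eta)\le0$.
\end{lem}

\begin{proof}
We have $a=0$, $[x,\xi]=0$ and $c=\mu b$. Hence $b\in\Lp$, and \eqref{curv} becomes $4\kappa(\xi,\eta)=Q\bigl((P-\mu)(1+3\mu G)b,b\bigr)$.
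\end{proof}

From now until the end of Section \ref{sec:two} we assume $\Ric_2>0$. For $\gL\subset\gH$, the fixed point component of $\gL$ through the base point is totally geodesic, and the identity component of the centralizer of $\gL$ is transitive on it. If its dimension is at least $3$, it inherits $\Ric_2>0$, and so has finite fundamental group.

Choose maximal tori $\gT_\gH\subset\gH$ and $\gT\subset\gK$ with $\gT_\gH\subset\gT$. We use $Q$ to regard the root system $\Delta$ of $\Lk$ as a subset of $\Lt$. For $\alpha\in\Delta$ let $\Lk_\alpha=\Lk_{-\alpha}$ be the real root plane and $\su(2)_\alpha=\R\alpha+\Lk_\alpha$. Two roots are \emph{strongly orthogonal} if their planes commute. We have $\Lt=\Lt_\gH\oplus V$ with $V=\Lt\cap\Lp$, and $\dim V$ is the corank. The \emph{weight} of a root is its orthogonal projection to $\Lt_\gH$. Thus two roots have the same weight exactly when their difference lies in $V$.

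For a weight $w\neq0$ let $\Lk(w)$ be the sum of the planes of the roots of weight $w$. It is a complex vector space on which $\gT_\gH$ acts by scalars. It splits as $\Lh(w)\oplus\Lp(w)$, where $\Lh(w)$ is zero or a root plane of $\Lh$. The vectors of $\Lp$ fixed by $\gT_\gH$ form a subalgebra $\Ln$ with Cartan subalgebra $V$ and roots $\Delta\cap V$. The map $P$ preserves $\Ln$ and is Hermitian on each $\Lp(w)$. We call a root \emph{isolated} if its weight is nonzero and is not shared by another root. An isolated root $\alpha$ is \emph{free} if $\Lk_\alpha\subset\Lp$. In that case $\Lk_\alpha$ consists of eigenvectors.

\begin{lem}\label{weights}
\begin{enumerate}
\item[a)] $\dim V\le2$, and $\Ln$ is not isomorphic to $\Lu(2)$.
\item[b)] Let $\xi\in\Lp(w)$ be an eigenvector for the largest eigenvalue of $P|_{\Lp(w)}$. Then no nonzero element of $\Ln$ commutes with $\xi$.
\item[c)] An isolated root $\alpha$ which is not free satisfies $\Lk_\alpha\subset\Lh$ and $\alpha\perp V$. A free root is orthogonal to no nonzero vector in $V$.
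\item[d)] If $\Lk_\alpha$ and $\Lk_\beta$ lie in $\Lp$ and consist of eigenvectors, then $\alpha$ and $\beta$ are not strongly orthogonal.
\end{enumerate}
\end{lem}

\begin{proof}
a) Let $\xi$ be an eigenvector for the largest eigenvalue of $P|_\Ln$. By Lemma \ref{ev}, $\kappa(\xi,\cdot)\le0$ on its centralizer in $\Ln$, whose dimension is at least $\dim V$. Now apply \eqref{test}. The fixed point component of $\gT_\gH$ is a Lie group with Lie algebra $\Ln$, and for $\Ln\cong\Lu(2)$ its fundamental group would be infinite.

b) If $\eta\in\Ln$ commutes with $\xi$, it commutes with every $\xi'\in\C\xi$. Since $P\eta\in\Ln$, we have $[\xi',P\eta]\in\Lp(w)$. By Lemma \ref{ev}, $\kappa(\eta,\cdot)\le0$ on the plane $\C\xi$, and \eqref{test} forces $\eta=0$.

c) The plane $\Lk_\alpha=\Lk(w)$ lies in $\Lh$ or in $\Lp$. In the first case $\R\alpha=[\Lk_\alpha,\Lk_\alpha]\subset\Lt_\gH$. In the second case apply b).

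d) Otherwise Lemma \ref{ev} applies with $b=0$ to $\xi\in\Lk_\alpha$ and all $\eta\in\Lk_\beta$.
\end{proof}

We need the Block Lemma of \cite{WZ} only for the orthogonal groups, where its proof carries over.

\begin{lem}[Block Lemma]\label{block}
If $\Lk=\so(m)$ and $\Lh$ contains a block $\so(l)$ with $l\ge3$, then $\Lh$ is conjugate to $\so(m-1)$.
\end{lem}

\begin{proof}
Choose $l$ maximal and write $\so(m)=\so(m-l)+\so(l)+\R^{m-l}\otimes\R^l$. The irreducible $\so(l)$-submodules of the last summand have the form $v\otimes\R^l$, and each generates a larger block together with $\so(l)$. So this summand lies in $\Lp$, and $P$ acts on it as $P'\otimes\id$. If $m-l\ge2$, take orthogonal eigenvectors $v_1,v_2$ of $P'$. For $0\ne u\in\R^l$ the eigenvector $v_1\otimes u$ commutes with the eigenvectors in $v_2\otimes u^\perp$, which contradicts Lemma \ref{ev} and \eqref{test}. Hence $l=m-1$, and $\so(m-1)$ is a maximal subalgebra.
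\end{proof}

We also recall some facts about a long root $\gamma$ of a simple algebra $\Lk$, see \cite{Wo}. Write $\Lk=\su(2)_\gamma+\Lc+\Lq$, where $\Lc$ is the centralizer of $\su(2)_\gamma$. The roots of $\Lc$ are those orthogonal to $\gamma$, and $\Lq\otimes\C=\C^2\otimes W$ for a $\Lc$-module $W$.
\begin{enumerate}
\item[$\bullet$] If $\Lk$ is not of type $A$, then $W$ is irreducible and the roots of $\Lc$ span $\gamma^\perp$. In type $A_m$, $m\ge2$, $W$ is the sum of two inequivalent irreducible modules dual to each other.
\item[$\bullet$] Unless $\Lk$ is $\su(2)$, $\su(3)$ or $\symp(m)$, the space $\Lq$ contains the planes of two strongly orthogonal roots. For $\Lg_2$ this is seen from the root diagram. Otherwise $\gamma=e_1+e_2$ in a subsystem $D_3$, and we can take $e_1\pm e_3$.
\end{enumerate}

In Sections \ref{sec:zero}--\ref{sec:two} the action is minimal. Since $\gK/\gH$ has finite fundamental group, $\gK$ is then semisimple. The spheres, projective spaces, flag manifolds, Aloff--Wallach spaces and Berger spaces that we encounter all have invariant metrics with $\sec>0$, see the list in \cite{WZ}.

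\section{The equal rank case}\label{sec:zero}

Here every root is isolated, and by Lemma \ref{weights} d) no two roots outside $\Lh$ are strongly orthogonal. This is the condition which Wallach \cite{Wa} derived from $\sec>0$, so no new spaces occur. We include the short argument. The algebra $\Lk$ is simple, since each simple factor contains a free root.

Suppose all long roots belong to $\Lh$. For $\so(2m+1)$ and $\Lg_2$ we obtain spheres, and for $\gF_4$ we obtain $\gH=\Spin(8)$ or $\Spin(9)$. For $\symp(m)$ we have $\Lh=\bigoplus\symp(m_i)$. Roots with disjoint supports are strongly orthogonal, so the partition is $(m-1,1)$ or $(1,1,1)$. This gives $\mathbb{HP}^{m-1}$ and $\Sp(3)/\Sp(1)^3$.

Suppose a long root $\gamma$ is free. Then $\Lc\subset\Lh$. If $\Lk$ is not of type $A$, then $\Lq\subset\Lp$, because otherwise the irreducibility of $W$ gives $\Lq\subset\Lh$ and $\Lh=\Lk$. Hence $\Lk=\symp(m)$, and $\gK/\gH=\mathbb{CP}^{2m-1}$. For $\su(3)$ we obtain $\mathbb{CP}^2$ or $\SU(3)/\gT^2$. For $\su(m)$ with $m\ge4$ and $\gamma=e_1-e_2$, one of $e_1-e_3$ and $e_2-e_4$ belongs to $\Lh$. Thus $\su(m-1)\subset\Lh$, and $\gK/\gH=\mathbb{CP}^{m-1}$.

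\section{The odd dimensional case with $\gK$ not simple}\label{sec:product}

In odd dimensions the corank is $1$, and we write $V=\R z$. By Lemma \ref{weights} c), an isolated root belongs to $\Lh$ if it is orthogonal to $z$, and is free otherwise.

Suppose $\Lk$ is not simple. The vector $z$ has a nonzero component in each simple factor, since otherwise the roots of that factor would be isolated and would all belong to $\Lh$. If all roots were isolated, each factor would contain a free root, contrary to Lemma \ref{weights} d). Hence $z$ is a multiple of $\alpha-\beta$ for roots $\alpha$ and $\beta$ in different factors. It follows that $\Lk=\Lk_1+\Lk_2$ has just these two factors, and that all roots other than $\pm\alpha,\pm\beta$ are isolated. A factor of rank at least $2$ contains a free root, so we may assume $\Lk_2=\su(2)_\beta$.

Let $w$ be the common weight of $\alpha$ and $\beta$. We have $\Lh(w)\ne\Lk_\alpha$, since $\alpha\not\perp z$. If $\Lh(w)\neq0$, then $\Lh$ therefore projects onto $\Lk_2$, and the action is not minimal. So $\Lk_\alpha+\Lk_\beta\subset\Lp$.

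Assume $\rank\Lk_1\ge2$. Among the free roots choose $\delta$ with the largest eigenvalue, and let $\xi\in\Lk_\delta$ and $\eta\in\Lk_\beta$. Then $[\xi,\eta]=0$, and $[\xi,P\eta]\in\Lp$ lies in the planes of the roots $\delta\pm\alpha$, which are isolated. It thus lies in the sum of the free planes. Lemma \ref{ev} gives $\kappa(\xi,\cdot)\le0$ on $\Lk_\beta$, a contradiction. Hence $\gK/\gH=(\gS^3\times\gS^3)/\Delta\gS^1$.

\section{The odd dimensional case with $\gK$ simple}\label{sec:simple}

In rank one $\gK/\gH=\Sph^3$, so let $\rank\gK\ge2$. Unless all roots are isolated, $z$ is a multiple of the difference of two roots. We first treat two situations for all groups at once, and then list the remaining differences up to scaling and automorphisms of $\Delta$. We use the standard coordinates for the classical root systems.

\subsection{All roots are isolated}
Choose the positive roots so that $z$ is dominant. The highest root $\theta$ is free, so all roots orthogonal to $\theta$ are orthogonal to $z$. Outside type $A$ this makes $z$ a multiple of $\theta$, and then $\theta$ is not isolated. For $\su(m)$ with $m\ge4$ it gives $z_2=\dots=z_{m-1}$. As $e_1-e_2$ and $e_3-e_m$ are not both free, $\Lh=\su(m-1)$ and we obtain a sphere. For $\su(3)$ no root is orthogonal to $z$, since otherwise two roots would share a weight. So $\gH=\diag(\zeta^p,\zeta^q,\bar\zeta^{p+q})$ with $pq(p+q)\ne0$, and $\gK/\gH$ is a positively curved Aloff--Wallach space.

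\subsection{$z=\gamma$ is a long root}
Here $\Ln=\su(2)_\gamma$. If $\beta\perp\gamma$ and $\beta+s\gamma$ are roots and $s\neq0$, then $s=\pm\frac12$. But $\gamma/2$ is not in the root lattice. Thus the roots of $\Lc$ are isolated, and $\Lc\subset\Lh$. Each weight space $\Lk(w)\subset\Lq$ is the standard representation $\C^2$ of $\Ln$. For $0\ne\xi\in\Lk(w)$ the bracket $[\xi,i\xi]$ therefore has a nonzero component in $\Ln\subset\Lp$. Hence $\Lh(w)=0$ and $\Lh=\Lc$.

For $\symp(m)$ we obtain a sphere, and for $\su(3)$ the Aloff--Wallach space $W_{1,1}$. In the other cases let $W'\subset W$ be irreducible. By Schur's Lemma $P$ acts on $\C^2\otimes W'$ as $P'\otimes\id$. After conjugating with an element of $\SU(2)_\gamma$ we can assume that $P'$ is diagonal. Then all root planes in $\Lq$ consist of eigenvectors, contrary to Lemma \ref{weights} d).

\subsection{$\gK=\SU(m)$, $\Spin(2m)$ or $\gE_m$}\label{laced}
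Normalize the roots by $|\delta|^2=2$. It remains to consider $z=\alpha-\beta$ with $|z|^2=4$ or $6$. If $\delta$ and $\delta+sz$ are distinct roots, then $s=-2Q(\delta,z)/|z|^2$. Since the root lattice is even, this is impossible when $Q(\delta,z)\in\{0,\pm1\}$. So the roots with $Q(\delta,z)=0$ belong to $\Lh$, and those with $Q(\delta,z)=\pm1$ are free.

Let $|z|^2=6$. Then $\su(2)_{\alpha+\beta}\subset\Lh$, which in rank two gives $\Sph^5$. In higher rank we can write $\alpha=e_1-e_3$ and $\beta=e_3-e_2$ in a subsystem $A_3$. The weight space $\Lk_\alpha+\Lk_\beta$ is an irreducible real module of $\su(2)_{\alpha+\beta}$, so it lies in $\Lp$ and consists of eigenvectors. But $\beta$ is strongly orthogonal to the free root $e_1-e_4$.

Let $|z|^2=4$. There are three possibilities.

(i) $\Lk=\so(2m)$, $m\ge3$, and $z=2e_1$. This covers all cases for $\su(4)$ and $\so(8)$. Then $\so(2m-2)\subset\Lh$, and the Block Lemma gives a sphere.

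(ii) $\Lk=\su(m)$, $m\ge5$, and $z=e_1+e_2-e_3-e_4$. For $m\ge6$ the free roots $e_1-e_5$ and $e_2-e_6$ are strongly orthogonal. For $m=5$ the roots $e_i-e_5$ are free, so $\gH\subset\U(4)$. The center of $\U(4)$ lies in $\gT_\gH$ and has the fixed point component $\U(4)/\gH$, to which (i) applies. Hence $\gH=\Sp(2)\cdot\gS^1$, and we obtain the Berger space $B^{13}$.

(iii) $z=e_1+e_2+e_3+e_4$ in a subsystem $D_5$. This covers the remaining cases, because the Weyl group of $\gE_m$ is transitive on pairs of orthogonal roots. The free roots $e_1\pm e_5$ are strongly orthogonal.

\subsection{$\gK=\Spin(2m+1)$, $m\ge3$}\label{spin}
In the following cases we list two strongly orthogonal free roots. In each case one checks that neither root is orthogonal to $z$, and that adding a nonzero multiple of $z$ never gives a root.
\begin{center}
\begin{tabular}{|c|c|}
\hline $z$&Free roots\\
\hline\hline $2e_1+e_2$&$e_1\pm e_3$\\
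\hline $2e_1+e_2+e_3$&$e_1,\ e_2+e_3$\\
\hline $e_1+e_2+e_3$, $m\ge4$&$e_1\pm e_4$\\
\hline $e_1+e_2+e_3+e_4$, $m\ge5$&$e_1\pm e_5$\\
\hline
\end{tabular}
\end{center}
Three cases are left. If $z=e_1$, the roots $e_i\pm e_j$ with $i,j\ge2$ are isolated and belong to $\Lh$. The Block Lemma gives $\Lh=\so(2m)$, which has the wrong rank.

If $m=3$ and $z=e_1+e_2+e_3$, the roots $e_i-e_j$ are isolated, so $\su(3)\subset\Lh$. As $\rank\gH=2$, we obtain $\Spin(7)/\SU(3)$ or $\Spin(7)/\gG_2=\Sph^7$.

If $m=4$ and $z=e_1+e_2+e_3+e_4$, the short roots are free, so $\gH\subset\Spin(8)$. The element $\exp\pi(e_1+e_2-e_3-e_4)\in\gT_\gH$ has centralizer $\Spin(8)$, and \ref{laced} (i) applies to its fixed point component. We obtain $\Spin(9)/\Spin(7)=\Sph^{15}$.

\subsection{$\gK=\Sp(2)$}\label{sp2}
If $z=e_1+e_2$, then $\gT_\gH$ is conjugate to $\Delta\U(1)$. Either $\gH=\gT_\gH$, which is in Table B, or $\Lh$ is a block $\so(3)\subset\so(5)$, which the Block Lemma excludes.

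If $z=3e_1+e_2$, then $\gT_\gH=\diag(\zeta,\bar\zeta^3)$. Either $\gK/\gH$ is the Berger space $B^7$, or $\gH=\gT_\gH$. In the latter case we use the extra symmetry found in \cite{WZ}. Let $\sigma=\diag(j,j)$. The involution $\Ad_\sigma$ is $-\id$ on $\Lt$ and a reflection on each root plane. The only weight space of complex dimension greater than one is $\Lk_{2e_1}+\Lk_{e_1+e_2}$. Choose in each of its two planes a unit vector fixed by $\Ad_\sigma$. After conjugating with an element of $\gT$, the Hermitian matrix of $P$ in this basis is real. Then $P$ commutes with $\Ad_\sigma$, and conjugation by $\sigma$ induces an isometry of $\gK/\gH$. Its fixed point component through the base point is an orbit of the centralizer of $\sigma$, which is isomorphic to $\U(2)$. The stabilizer is finite, since $\Ad_\sigma=-\id$ on $\Lh$. This totally geodesic $4$-manifold has infinite fundamental group, a contradiction.

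\subsection{$\gK=\Sp(m)$, $m\ge3$}
For $z=3e_1+e_2$, $2e_1+e_2+e_3$ and $e_1+e_2+e_3+e_4$, strongly orthogonal free roots are given by $\{2e_2,e_1+e_3\}$, $\{2e_2,2e_3\}$ and $\{2e_1,2e_2\}$, respectively.

Let $z=e_1+e_2$, so that $\Ln=\su(2)_z$, and put $u=\frac12(e_1-e_2)$. The roots of the lower block $\symp(m-2)$ are isolated and belong to $\Lh$. The fixed point component of the maximal torus of this block is a quotient of $\Sp(2)$, and \ref{sp2} shows that $\Lh(2u)=0$.

The weight space $\Lk(u+e_3)=\Lk_{e_1+e_3}+\Lk_{e_3-e_2}$ is the standard representation of $\Ln$. After conjugating $\gH$ and $P$ with an element of $\SU(2)_z$, we can therefore assume that some $\xi\in\Lk_{e_1+e_3}$ is an eigenvector for the largest eigenvalue of $P$ on $\Lp(u+e_3)$. It commutes with every $\eta\in\Lk_{2e_2}\subset\Lp(2u)$. Since $3u+e_3$ is not a weight, $[\xi,P\eta]\in\Lp(u-e_3)$. The Weyl group of $\gH$ takes $u-e_3$ to $u+e_3$, so $P$ has the same eigenvalues on both weight spaces. Lemma \ref{ev} now gives $\kappa(\xi,\cdot)\le0$ on $\Lk_{2e_2}$, a contradiction.

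\subsection{$\gK=\gG_2$}
Let $\alpha_1$ be the short and $\alpha_2$ the long simple root, and let $\theta=3\alpha_1+2\alpha_2$. The remaining differences are $z=\alpha_1$ and $z=5\alpha_1+2\alpha_2$. In the first case $\theta$ is isolated and orthogonal to $z$, so $\Lh=\su(2)_\theta$. This pair is in Table A. In the second case $\alpha_1$ and $\theta$ are free and strongly orthogonal.

\subsection{$\gK=\gF_4$}
The center of the subgroup $\Spin(8)\supset\gT$ is not cyclic, whereas $\gT/\gT_\gH$ is a circle. So $\gT_\gH$ contains one of its three involutions, whose centralizer is $\Spin(9)$. Applying our results for $\Spin(9)$ to the fixed point component, we find that $z$ is a multiple of $(\pm1,\pm1,\pm1,\pm1)$, and hence of a short root of $\gF_4$. Using the Weyl group we may assume $z=e_1$. Now $\exp(2\pi e_2)\in\gT_\gH$ has the standard $\Spin(9)$ as centralizer, and its fixed point component was excluded in \ref{spin}.

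\section{The corank two case}\label{sec:two}

By Lemma \ref{weights} a), the algebra $\Ln$ is now semisimple or abelian.

\subsection{$\Ln$ is semisimple}
Let $\Delta_0=\Delta\cap V$. For a root $\delta\notin V$ the system $\Delta_\delta=\Delta\cap(V+\R\delta)$ has rank $3$. If $\Delta_\delta=\Delta_0+A_1$, then $\delta$ is isolated and belongs to $\Lh$. If $\Delta_0=2A_1$ and $\Delta_\delta$ is $A_1$ plus an irreducible system of rank two, then one factor of $\Ln$ acts trivially on a weight space of complex dimension at least $2$. This contradicts Lemma \ref{weights} b). The same part of the lemma excludes the following cases, since every vector in the given weight space is annihilated by a nonzero element of $\Ln$.
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|}
\hline $\Delta_\delta$&$A_3$&$A_3$&$B_3$&$B_3$&$C_3$&$C_3$\\
\hline $\Delta_0$&$A_2$&$2A_1$&$B_2$&$A_2$&$C_2$&$2A_1$\\
\hline $\Lk(w)$&$\C^3$&$\C\otimes\R^4$&$\C\otimes\R^5$&$\C^3$&$\C^4$&$S^2\C^2$\\
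\hline
\end{tabular}
\end{center}
Apart from $\Delta_0+A_1$, only $(\Delta_\delta,\Delta_0)=(B_3,2A_1)$ and $(C_3,A_2)$ remain.

Choose simple roots of $\Delta$ two of which span $V$. Every component of the Dynkin diagram contains one of these two nodes, since it would otherwise belong to $\Lh$. If there are no other nodes, then $\gH$ is trivial and $\gK$ is $\gS^3\times\gS^3$, $\SU(3)$, $\Sp(2)$ or $\gG_2$. Otherwise our two nodes are the ends of a subdiagram $B_3$, or the short roots of a subdiagram $C_3$. A fourth node attached to $B_3$ would give $\Delta_\delta=A_1+A_2$, and one attached to the short end of $C_3$ would give $\Delta_\delta=A_3$. Hence $\gK$ is $\Spin(7)$, $\Sp(3)$ or $\gF_4$.

For $\Spin(7)$ the long root orthogonal to $V$ is isolated, so $\gH=\SU(2)$. For $\Sp(3)$ we have $\gT_\gH=\Delta\U(1)$, so $\gH=\Delta\U(1)$ or $\Delta\Sp(1)$ up to conjugacy. For $\gF_4$ the roots orthogonal to $V$ form a long system $A_2$ and belong to $\Lh$, so $\gH=\SU(3)$ or $\gG_2$. All these pairs are in Table B.

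\subsection{$\Ln$ is abelian}
By Lemma \ref{weights} b) and c), the plane $V$ has the following properties.
\begin{enumerate}
\item[(1)] $V$ contains no root.
\item[(2)] Every isolated root is orthogonal to $V$.
\item[(3)] If several roots have weight $w$, then no nonzero vector in $V$ is orthogonal to all roots of weight $w$.
\end{enumerate}
Call a root \emph{oblique} if it is not orthogonal to $V$. In the next lemma $\Delta$ need not span $\Lt$.

\begin{lem}\label{comb}
Let $\Delta$ be a root system in a Euclidean space $\Lt$, and $V\subset\Lt$ a plane satisfying \textup{(1)--(3)}. Then the roots orthogonal to $V$ are isolated. The union of the components of $\Delta$ containing oblique roots is empty or of type $2A_1$, $3A_1$ or $D_4$. In the last two cases $V$ is spanned by the differences of three mutually orthogonal roots.
\end{lem}

\begin{proof}
\emph{Step 1: roots of the same weight.} For an oblique root $\alpha$ let $\Sigma=\Delta\cap(V+\R\alpha)$. The weights of $\Sigma$ are nonzero and lie on a line $\ell$. Orienting $\ell$ defines positive roots. A root in $\Sigma$ orthogonal to $V$ spans $\ell$, and by (1) no root of $\Sigma$ is orthogonal to it.

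Suppose $\Sigma$ is irreducible. Its highest root is isolated and hence spans $\ell$. Since $\alpha\notin\ell$, we get $\Sigma=A_2$. The two simple roots then have the same weight, and the normal of $\Sigma$ in $V+\ell$ lies in $V$, contrary to (3).

So $\Sigma$ is reducible, and none of its roots is orthogonal to $V$ or isolated. Suppose $\Sigma=A_1+X$ with $X$ irreducible of rank two. The highest root $\theta$ of $X$ must have the same weight as the positive root $\gamma$ of $A_1$. For $X=B_2$ or $G_2$ the second highest root is then isolated. For $X=A_2$ the two simple roots must share their weight, and their difference lies in $V$ and is orthogonal to $\theta$ and $\gamma$. Both are impossible.

Hence $\Sigma=2A_1$ or $3A_1$, and its positive roots all have the same weight. We call the set of roots with the weight of $\alpha$ its \emph{class}. Its two or three members are oblique and strongly orthogonal. Of two distinct roots with the same weight at least one is oblique. Thus roots orthogonal to $V$ are isolated, and $V$ contains no difference of distinct non-orthogonal roots.

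\emph{Step 2: reduction to one component.} Let $\Delta_1$ be a component of rank at least two which contains oblique roots, and let $\Lt_1$ be its span. Its oblique roots span $\Lt_1$, and two of them are neither orthogonal nor proportional. We claim that $V\subset\Lt_1$.

Suppose $V\cap\Lt_1=0$. Then every oblique root of $\Delta_1$ shares its weight with a root outside $\Delta_1$, so $V$ projects onto $\Lt_1$. Thus $\dim\Lt_1=2$, and $V=\{u-\varphi(u)\mid u\in\Lt_1\}$ for an injective linear map $\varphi\colon\Lt_1\to\Lt_1^\perp$. All roots of $\Delta_1$ are oblique, and $\varphi$ takes them to roots, necessarily in a single component $\Delta_2$. Exchanging the roles of the two components shows that $\varphi(\Delta_1)=\Delta_2$, so $\varphi$ is a homothety. For $\alpha\in\Delta_1$ and $u\perp\alpha$, the vector $u-\varphi(u)$ is now orthogonal to the class $\{\alpha,\varphi(\alpha)\}$, contrary to (3).

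Suppose $V\cap\Lt_1=\R d$, and choose $0\ne v\in V$ orthogonal to $d$. By (3), each class contains a root not orthogonal to $d$, and this root lies in $\Delta_1$. Two roots of $\Delta_1$ in one class are orthogonal and differ by a multiple of $d$, so neither is orthogonal to $d$. Consequently every root of $\Delta_1$ orthogonal to $d$ is also orthogonal to $v$.

A class which leaves $\Delta_1$ contains a root spanning the projection of $V$ to $\Lt_1^\perp$, so there is at most one such class up to sign. Hence some class $\{\delta,\delta'\}$ lies in $\Delta_1$. We may assume $d=\delta-\delta'$, and (3) gives $\delta\not\perp v$. As $\Delta_1$ is irreducible, some root $\rho$ is orthogonal to neither $\delta$ nor $\delta'$. The roots in the span of $\delta,\delta',\rho$ form an irreducible system $\Xi$ of rank $2$ or $3$. In $B_2$, $G_2$ and $C_3$, a difference of strongly orthogonal roots is a multiple of a root or a difference of non-orthogonal roots, which is excluded by (1) and Step 1. This leaves $\Xi=A_3$ with $d=e_1+e_2-e_3-e_4$, and $\Xi=B_3$ with $d=e_1+e_2+e_3$. In both cases the span of $\Xi$ is generated by $d$ and the roots orthogonal to $d$. So $v\perp\delta$, a contradiction. This proves the claim.

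If all components containing oblique roots are of type $A_1$, there is at most one class up to sign. Indeed, a class with three members already spans $V$ by its differences. Two disjoint classes $\{\alpha,\beta\}$ and $\{\gamma,\delta\}$ would give the vector $\gamma-\delta\in V$, orthogonal to $\alpha$ and $\beta$. So the lemma holds in this case.

\emph{Step 3: the irreducible case.} By Step 2 we may assume that $\Delta$ is irreducible and spans $\Lt$. By (1) its rank is at least $3$, and $V^\perp$ contains a regular vector. The highest root $\theta$ for this vector is isolated, so $V\subset\theta^\perp$. Properties (1)--(3) pass to $\Delta'=\Delta\cap\theta^\perp$, and we can apply the lemma to it by induction on $\dim\Lt$. For $\Delta=A_m$ we have $\Delta'=A_{m-2}$, which spans a hyperplane in $\theta^\perp$. In the other cases $\Delta'$ spans $\theta^\perp$:
\begin{center}
\begin{tabular}{|c||c|c|c|c|c|c|c|}
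\hline $\Delta$&$B_m$&$C_m$&$D_m$&$F_4$&$E_6$&$E_7$&$E_8$\\
\hline $\Delta'$&$A_1+B_{m-2}$&$C_{m-1}$&$A_1+D_{m-2}$&$C_3$&$A_5$&$D_6$&$E_7$\\
\hline
\end{tabular}
\end{center}
In particular $\Delta'$ has oblique roots. Their components cannot be of type $2A_1$, since $\Delta'$ would be reducible, hence span $\theta^\perp$, and $V$ would be the span of these two roots. So they are of type $3A_1$ and $\Delta=D_4$, or of type $D_4$ and $\Delta=D_6$.

In the last case $V$ lies in the span of $e_1,\dots,e_4$. Among three orthogonal roots of $D_4$ two have the same support, so we may assume $e_1\in V$. By (1) the class of $e_1+e_5$ is $\{\pm e_1+e_5\}$, which contradicts (3).
\end{proof}

We return to $\gK/\gH$. A component without oblique roots would belong to $\Lh$, and $\Delta$ spans $\Lt$. By Lemma \ref{comb} and (1), $\Delta$ is therefore of type $3A_1$ or $D_4$.

We claim that the weight $w$ of a class $\{\alpha,\beta,\gamma\}$ is a root of $\Lh$. Otherwise $\Lp(w)=\Lk_\alpha+\Lk_\beta+\Lk_\gamma$. Let $0\ne\xi\in\Lk_\alpha$ and $x=P\xi$. Since $P$ is Hermitian, the $\Lk_\alpha$-component of $x$ is a real multiple of $\xi$, and so $[x,\xi]=0$. Choose lines in $\Lk_\beta$ and $\Lk_\gamma$ containing the other two components of $x$, and let $U$ be their sum. For $\eta\in U$ we have $a=0$, so $b\in\Lp$. But $b=[\xi,P\eta]\in\R\alpha$ and $\alpha\notin V$. Hence $b=0$, and \eqref{curv} gives $\kappa(\xi,\eta)=-\frac34Q(Gc_\Lp,c_\Lp)\le0$. This contradicts \eqref{test}.

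For $3A_1$ it follows that $\gK/\gH=(\gS^3)^3/\Delta\gS^3$, which is not minimal. For $D_4$ we may assume that $V$ is spanned by the differences of the three outer simple roots. The weights then form a root system $G_2$. The long weights come from isolated roots and the short ones from classes with three members. So all of them are roots of $\Lh$, and $\gK/\gH=\Spin(8)/\gG_2$. This proves the first part of the Theorem.

\section{$\gK=\gG_2$ and $\gH=\SU(2)$}\label{sec:example}

We perturb the normal homogeneous metric along $P=\id+\varepsilon\Psi$, where $\Psi\colon\Lp\to\Lp$ is selfadjoint and $\Ad_\gH$-equivariant. Huizenga and Tapp \cite{HT} observed that on a Lie group the curvature of a commuting pair vanishes to second order along such a path. On a quotient the O'Neill term survives at that order, and this gives a criterion valid for any $\gK/\gH$.

\begin{lem}\label{perturb}
Suppose that for each nonzero $\xi\in\Lp$ the space
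\[
Z(\xi)=\{\eta\in\Lp\mid[\xi,\eta]=0,\ [\Psi\xi,\eta]_\Lh=0\}
\]
has dimension at most $2$. Then $P=\id+\varepsilon\Psi$ defines a metric with $\Ric_2>0$ for all small $\varepsilon>0$.
\end{lem}

\begin{proof}
Extend $\Psi$ by zero on $\Lh$, so that $Q(Gc_\Lp,c_\Lp)=Q(Gc,c)-|c_\Lh|^2$. Let $|\xi|,|\eta|\le2$, and put $X=\Psi\xi$, $Y=\Psi\eta$ and $\delta=[\xi,\eta]$. Then
\[
a=\delta+\varepsilon[X,\eta],\quad b=\delta+\varepsilon[\xi,Y],\quad c=\delta+\varepsilon([X,\eta]+[\xi,Y])+\varepsilon^2[X,Y].
\]
When we substitute into \eqref{curv}, the terms $\pm\frac32\varepsilon Q(\delta,[X,\eta]+[\xi,Y])$ cancel, and
\begin{align*}
\kappa(\xi,\eta)={}&\tfrac14|\delta|^2+\tfrac34|c_\Lh|^2-\varepsilon^2\bigl(Q([X,\eta],[\xi,Y])+Q([X,\xi],[Y,\eta])\bigr)\\
&+O(\varepsilon|\delta|^2+\varepsilon^2|\delta|+\varepsilon^3).
\end{align*}
By the Jacobi identity, the expression multiplied by $\varepsilon^2$ equals $Q([\delta,X],Y)=O(|\delta|)$. Since $2\varepsilon^2|\delta|\le\varepsilon|\delta|^2+\varepsilon^3$, we get $\kappa\ge\frac18|\delta|^2+\frac34|c_\Lh|^2-O(\varepsilon^3)$ for small $\varepsilon$. The equivariance of $\Psi$ gives $c_\Lh=\delta_\Lh+2\varepsilon[X,\eta]_\Lh+O(\varepsilon^2)$. So there are constants $C_1,C_2>0$ with
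\[
\kappa(\xi,\eta)\ge C_1\varepsilon^2f(\xi,\eta)-C_2\varepsilon^3,\qquad f(\xi,\eta)=|[\xi,\eta]|^2+|[\Psi\xi,\eta]_\Lh|^2.
\]
Since $\xi\in Z(\xi)$, the hypothesis says that $f(\xi,\eta_1)+f(\xi,\eta_2)>0$ for all $Q$-orthonormal triples. By compactness there is a positive lower bound on a neighborhood of these triples. If $P\xi,P\eta_1,P\eta_2$ are orthonormal in the perturbed metric and $\varepsilon$ is small, then $(\xi,\eta_1,\eta_2)$ lies in this neighborhood. Hence $\kappa(\xi,\eta_1)+\kappa(\xi,\eta_2)>0$.
\end{proof}

Now let $\Lk=\Lg_2$ and $\Lh=\su(2)_\theta$. Then $\Lp=\Ll+\Lq$, where $\Ll=\su(2)_{\alpha_1}$ and $\Lq$ is the tangent space of $\gG_2/\SO(4)$. We identify $\Lq$ with $\mathbb{H}^2$ so that $\gH$ acts by right multiplication with unit quaternions. The group $\gL$ with Lie algebra $\Ll$ acts quaternion linearly, by the irreducible representation on $\C^4$. For $u,v\in\Lq$ the component $[u,v]_\Lh$ is a fixed nonzero multiple of $\im\langle u,v\rangle$, where $\langle\,,\rangle$ is the quaternionic inner product.

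Each circle in $\gL$ has weights $\pm3,\pm1$ and preserves exactly two quaternionic lines. For the circle tangent to $\alpha_1$ these are
\[
\ell_3=\Lk_{\alpha_2}+\Lk_{3\alpha_1+\alpha_2},\qquad\ell_1=\Lk_{\alpha_1+\alpha_2}+\Lk_{2\alpha_1+\alpha_2}.
\]
The lines preserved by some circle form a $2$-dimensional subset of $\mathbb{HP}^1$. We choose a line $\ell$ outside this subset, and let $\Psi$ be the orthogonal projection from $\Lp$ onto $\ell$.

\medskip
\noindent{\bf Claim.} $\dim Z(\xi)\le2$ for all nonzero $\xi\in\Lp$.
\medskip

By Lemma \ref{perturb} the claim completes the proof of the Theorem. Suppose $\dim Z(\xi)\ge3$. Then $\xi$ is a singular element of $\Lg_2$. Write $\xi=\lambda_0+v$ and $\eta=\lambda+u\in Z(\xi)$ according to $\Lp=\Ll+\Lq$. The $\Lq$-component of $[\xi,\eta]=0$ reads
\begin{equation}\label{qpart}
\lambda_0u=\lambda v.
\end{equation}
Nonzero elements of $\Ll$ act invertibly on $\Lq$. If $v=0$, then $u=0$ and $\eta\in\R\xi$. Hence $v\ne0$. Below we conjugate freely by $\SO(4)=\gH\cdot\gL$, which replaces $\ell$ by another line of the same kind. We write $\alpha=\alpha_1+\alpha_2$ and $\beta=3\alpha_1+\alpha_2$. These roots are strongly orthogonal, and the others are $\frac12(\pm\beta\pm\alpha)$ and $\frac12(\pm\beta\pm3\alpha)$.

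\subsection{$\lambda_0\ne0$}
By \eqref{qpart}, $\eta$ is determined by $\lambda$, so every $\lambda\in\Ll$ occurs. The $\Lh$-component of $[\xi,\eta]=0$ gives $\im\langle v,\lambda_0^{-1}\lambda v\rangle=0$. The adjoint of $\lambda_0^{-1}\lambda$ is $\lambda\lambda_0^{-1}$, and therefore
\begin{equation}\label{moment}
\langle v,[\lambda_0^{-1},\lambda]v\rangle=0\quad\text{for all }\lambda\in\Ll.
\end{equation}
We may assume $\lambda_0\in\R\alpha_1$. Choose a unitary basis of $\Lq=\C^4$ in which $\lambda_0$ is a multiple of $i\diag(3,1,-1,-3)$ and the raising operator has superdiagonal $(\sqrt3,2,\sqrt3)$. The two complex components of $\langle u,v\rangle$ are the Hermitian product and a multiple of the invariant symplectic form $\omega(u,v)=u_1v_4-u_2v_3+u_3v_2-u_4v_1$. The complex span of the operators $[\lambda_0^{-1},\lambda]$ is generated by the matrix $F$ with superdiagonal $(1,-2\sqrt3,1)$ and by its transpose. So \eqref{moment} implies that $\omega(v,Fv)$, $\omega(v,F^tv)$ and $\bar v^tFv$ vanish:
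\[
v_2v_4+\sqrt3v_3^2=0,\quad v_1v_3+\sqrt3v_2^2=0,\quad\bar v_1v_2-2\sqrt3\,\bar v_2v_3+\bar v_3v_4=0.
\]
Multiplying the third equation by $v_2\bar v_3$ and using the first two gives $(|v_2|^2+|v_3|^2)^2=0$. Thus $v\in\ell_3$, and after applying an element of $\gH$ we have $v\in\Lk_\beta$.

Since $2\alpha_1=\beta-\alpha$, we can write $\xi=s(\beta-\alpha)+v$ with $s\ne0$. Under $\SU(2)_\beta$ this is conjugate to $s'\beta-s\alpha$ with $|s'|>|s|$. The singular vectors in a Cartan subalgebra of $\Lg_2$ are the multiples of roots, and $s'\beta-s\alpha$ is not one of them. This is a contradiction.

\subsection{$\lambda_0=0$}
Two nonzero vectors, one in $\Lk_\alpha$ and one in $\Lk_\beta$, span a Cartan subalgebra of $\Lg_2$ contained in $\Lq$. They point along a short and a long root of it, and $\SO(4)$ induces the full Weyl group on it. Hence we may assume that the singular vector $\xi\in\Lq$ lies in $\Lk_\beta$ or in $\Lk_\alpha$.

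Let $\xi\in\Lk_\beta\subset\ell_3$. Its centralizer in $\Lg_2$ is $\R\xi+\su(2)_\alpha$, and $\alpha\notin\Lp$. So $Z(\xi)=\R\xi+\Lk_\alpha$, and $\im\langle\Psi\xi,\eta\rangle=0$ for all $\eta$ in the real plane $\Lk_\alpha\subset\ell_1$. This forces the $\ell_1$-component of $\Psi\xi$ to vanish. Since $\Psi$ is quaternion linear, it preserves $\ell_3$. Thus $\ell=\ell_3$ or $\ell=\ell_1$, contrary to our choice. The case $\xi\in\Lk_\alpha$ is the same with the two lines exchanged, and the claim follows.

\section*{Final Remarks}

A metric with $\Ric_2>0$ on a space in Table B cannot be invariant under a circle $\gS\subset N(\gH)/\gH$, and in particular cannot be normal homogeneous. To see this, apply Section \ref{sec:obs} and Lemma \ref{comb}, which do not require semisimplicity, to the action of $\gK\times\gS$. In corank two the new algebra $\Ln$ is the centralizer of $\gS$ in the old one. It has a nontrivial center, so it is abelian by Lemma \ref{weights} a). Lemma \ref{comb} then forces the simple algebra $\Lk$ to be of type $A_1$ or $D_4$, which it is not. For $\Sp(2)/\Delta\U(1)$ all roots become free, and two long roots are strongly orthogonal.

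The nine open cases are also not independent. For the four quotients of $\Sp(3)$ and $\gF_4$ we have $\Ln=\su(3)$, so each contains a totally geodesic submanifold covered by $\SU(3)$ with a left invariant metric. If $\SU(3)$ has no left invariant metric with $\Ric_2>0$, these four spaces drop out as well. Only rank one symmetric spaces would then remain above dimension $24$, just as for positive sectional curvature.

\begin{thebibliography}{DDGR}

\bibitem[AW]{AW} S.~Aloff and N.~Wallach, \emph{An infinite family of distinct 7-manifolds admitting positively curved Riemannian structures}, Bull. Amer. Math. Soc. \textbf{81} (1975), 93--97.

\bibitem[BB]{BB} L.~B\'erard Bergery, \emph{Les vari\'et\'es riemanniennes homog\`enes simplement connexes de dimension impaire \`a courbure strictement positive}, J. Math. Pures Appl. \textbf{55} (1976), 47--68.

\bibitem[Be]{Be} M.~Berger, \emph{Les vari\'et\'es riemanniennes homog\`enes normales simplement connexes \`a courbure strictement positive}, Ann. Scuola Norm. Sup. Pisa \textbf{15} (1961).

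\bibitem[DDGR]{DDGR} J.~DeVito, M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and A.~Rodr\'iguez-V\'azquez, \emph{Positive $\Ric_2$ curvature on products of spheres and their quotients via intermediate fatness}, arXiv:2410.18846.

\bibitem[DGM]{DGM} M.~Dom\'inguez-V\'azquez, D.~Gonz\'alez-\'Alvaro and L.~Mouill\'e, \emph{Infinite families of manifolds of positive $k$th-intermediate Ricci curvature with $k$ small}, Math. Ann. \textbf{386} (2023), 1979--2014.

\bibitem[HT]{HT} J.~Huizenga and K.~Tapp, \emph{Invariant metrics with nonnegative curvature on $\SO(4)$ and other Lie groups}, Michigan Math. J. \textbf{55} (2007), 609--630.

\bibitem[P\"u]{Pu} T.~P\"uttmann, \emph{Optimal pinching constants of odd dimensional homogeneous spaces}, Invent. Math. \textbf{138} (1999), 631--684.

\bibitem[Wa]{Wa} N.~Wallach, \emph{Compact homogeneous Riemannian manifolds with strictly positive curvature}, Ann. of Math. \textbf{96} (1972), 277--295.

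\bibitem[Wi]{Wi} B.~Wilking, \emph{Positively curved manifolds with symmetry}, Ann. of Math. \textbf{163} (2006), 607--668.

\bibitem[WZ]{WZ} B.~Wilking and W.~Ziller, \emph{Revisiting homogeneous spaces with positive curvature}, J. Reine Angew. Math. \textbf{738} (2018), 313--328.

\bibitem[Wo]{Wo} J.~Wolf, \emph{Complex homogeneous contact manifolds and quaternionic symmetric spaces}, J. Math. Mech. \textbf{14} (1965), 1033--1047.

\bibitem[XD]{XD} M.~Xu and S.~Deng, \emph{Towards the classification of odd dimensional homogeneous reversible Finsler spaces with positive flag curvature}, arXiv:1504.03018.

\bibitem[XZ]{XZ} M.~Xu and W.~Ziller, \emph{Reversible homogeneous Finsler metrics with positive flag curvature}, arXiv:1606.02474.

\end{thebibliography}
\end{document}
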